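# Every congruence coarser than branching bisimilarity is hard or trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching bisimilarity can be decided in $O(m\log n)$ time on labelled transition systems with $n$ states and $m$ transitions. We ask whether any coarser relation is both compositional and comparably cheap. We prove a trichotomy: a precongruence for action prefix, parallel composition, hiding and renaming that contains branching bisimilarity is branching bisimilarity itself, is universal, or is at least as hard as reachability for a list of vertex pairs in a directed acyclic graph. Under the $k$-Cycle Hypothesis the last case requires essentially quadratic time, even on a fixed alphabet. Under that hypothesis, branching bisimilarity is therefore the coarsest trace-respecting weak congruence with a truly subquadratic algorithm.

## 1 Introduction

Branching bisimilarity [7] is widely used to reduce labelled transition systems (LTSs) with internal actions. It is a congruence, so the components of a system can be reduced separately. It is also cheap: Jansen, Groote, Keiren and Wijs [13] compute it in $O(m\log n)$ time.

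A coarser congruence would allow smaller representatives. Many have been proposed [6], but none has a comparable algorithm. This advantage of branching bisimilarity was noted in [7] and motivates [13]. So far it has been an observation about known algorithms for known equivalences. It leaves open that a better algorithm, or an equivalence designed for the purpose, could do more in near-linear time.

**Contributions.** We address this question for all congruences at once. Let *pair reachability* be the problem of deciding whether, in a directed acyclic graph, some pair from a given list is connected by a path. Theorem 3.2 states that every precongruence containing branching bisimilarity

1. is branching bisimilarity, or
2. relates all processes, or
3. admits a near-linear-time reduction from pair reachability or its complement.

This trichotomy is unconditional. The relation need not come with a logic, a game or an axiomatisation, and it need not be decidable.

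Under the $k$-Cycle Hypothesis, the third case excludes time $O(m^{2-\varepsilon})$ for every $\varepsilon>0$. The exponent is optimal. The bound applies in particular to weak, $\eta$- and delay bisimilarity, to coupled similarity and to weak similarity. Corollary 3.11 extends the result to relations that observe divergence or have a root condition. The appendix proves the analogue for strong bisimilarity.

Only the time bounds depend on the hypothesis. This distinction matters, as the 3SUM, APSP and Hyperclique Hypotheses were recently refuted [1, 4]. We know of no refutation of the $k$-Cycle Hypothesis. We do not settle whether branching bisimilarity itself can be decided in linear time.

**Historical overview.** Kanellakis and Smolka [14] showed that weak bisimilarity is polynomial and that trace and failure equivalence are PSPACE-complete. Groote and Vaandrager [10] gave an $O(mn)$ algorithm for branching bisimilarity, starting the line of work that led to [13]. Groote, Martens and de Vink [9] showed that partition refinement cannot avoid the remaining logarithmic factor.

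Sawa and Jančar [15] proved every relation between strong bisimilarity and trace inclusion P-hard. We borrow their approach of constructing pairs that are either related in a strong sense or differ in a trace. P-hardness, however, does not separate near-linear from quadratic time.

The closest lower bound is due to Groote and Martens [8]. They reduce the intersection problem for two deterministic automata to strong simulation, and suggest that the technique should apply more widely. Section 5.1 adapts their reduction.

Valmari [16] used contexts built from the same four operators to list all linear-time congruences. We also reason about an unknown congruence through contexts, but without listing the congruences. The sets with which we separate states are essentially the positive formulas of Geuvers and Golov [5]. The main new tool is the *derived equivalence* of Definition 3.3.

**Overview of the article.** Section 2 introduces processes and contexts. Section 3 proves the trichotomy from four lemmas and derives the time bounds. Section 4 proves the two lemmas on the derived equivalence, and Section 5 gives the two reductions.

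## 2 Branching bisimilarity and contexts

Fix an infinite set of visible actions and an internal action $\tau$. The letters $a,b,c,d,e$ denote visible actions, and $\beta$ denotes any action.

All LTSs are finite, and the *size* of an LTS is its number of states plus transitions. A *process* is a state of an LTS. Processes from different LTSs are compared in the disjoint union. We write $\sum_i\beta_i.p_i$ for a state with exactly the transitions $\xrightarrow{\beta_i}p_i$, and $0$ for the empty sum. We write $p\Rightarrow p'$ for a possibly empty sequence of $\tau$-steps. A *trace* is the sequence of visible actions on a path.

**Definition 2.1 (Branching bisimilarity).** A symmetric relation $R$ is a *branching bisimulation* if $p\,R\,q$ and $p\xrightarrow{\beta}p'$ imply that

1. $\beta=\tau$ and $p'\,R\,q$, or
2. $q\Rightarrow q_1\xrightarrow{\beta}q'$ with $p\,R\,q_1$ and $p'\,R\,q'$.

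The largest such relation is an equivalence, denoted $\leftrightarrow_b$.

We use three immediate consequences of the definition.

- *Replacement.* Replacing the targets in a sum by branching bisimilar ones gives a branching bisimilar sum.
- *Absorption.* If every summand of the sum $R$ is a transition of $r$, then $\tau.r+R\leftrightarrow_b r$.
- *Collapse.* Let $\rho$ map a set $H$ of states to processes that cannot reach $H$, and let it fix all other states. Suppose that for each $x\in H$:
  - every transition $x\xrightarrow{\beta}x'$ has an image $\rho(x)\xrightarrow{\beta}\rho(x')$, unless $\beta=\tau$ and $\rho(x')=\rho(x)$;
  - every transition of $\rho(x)$ is the image of a transition of some $y$ with $x\Rightarrow y$ and $\rho(y)=\rho(x)$.

  Then $x\leftrightarrow_b\rho(x)$ for all $x\in H$. The second condition holds whenever $x\Rightarrow\rho(x)$.

**Definition 2.2 (Transducer).** A *transducer* is a node of a finite graph with *reading* edges $T\xrightarrow{a/\beta}T'$ and *idle* edges $T\xrightarrow{\beta}T'$. We call $\beta$ the output, and require that no cycle has only $\tau$ as output. The process $T\otimes p$ has the transitions

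- $T\otimes p\xrightarrow{\tau}T\otimes p'$ if $p\xrightarrow{\tau}p'$;
- $T\otimes p\xrightarrow{\beta}T'\otimes p$ if $T\xrightarrow{\beta}T'$;
- $T\otimes p\xrightarrow{\beta}T'\otimes p'$ if $T\xrightarrow{a/\beta}T'$ and $p\xrightarrow{a}p'$.

**Definition 2.3 (Admissible preorder).** A preorder $\sqsubseteq$ on processes is *admissible* if it contains $\leftrightarrow_b$, and $p\sqsubseteq q$ implies $a.p\sqsubseteq a.q$ and $T\otimes p\sqsubseteq T\otimes q$ for all $a$ and $T$.

Transducers abbreviate standard operators. Give each edge a fresh name. Rename each visible action $a$ of $p$, relationally, to the names of all edges reading $a$ and to one further name that $T$ never offers. Compose the result in parallel with $T$, synchronising on that name and the names of the reading edges. Finally, hide or rename each edge name according to its output. This yields $T\otimes p$.

So every precongruence for action prefix, parallel composition, hiding and relational renaming that contains $\leftrightarrow_b$ is admissible.

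A map $f$ from the states of an LTS to processes is *definable* if some transducer $T$ satisfies $T\otimes x\leftrightarrow_b f(x)$ for all states $x$. Definable maps preserve every admissible preorder.

We specify maps by lists of *rules*, $f=[\dots]$. The process $f(x)$ has a summand $\tau.f(x')$ for every $x\xrightarrow{\tau}x'$. In addition,

- a rule $\beta\to g$ contributes $\beta.g(x)$;
- a rule $a/\beta\to g$ contributes $\beta.g(x')$ for every $x\xrightarrow{a}x'$.

A process in the place of $g$ denotes a constant map. In a list of rules, a sum $R$ abbreviates the rules $\beta\to r$ for its summands $\beta.r$, and $a/R$ abbreviates the rules $a/\beta\to r$.

**Lemma 2.4.** Constant maps and the identity $\mathrm{id}$ are definable. Finitely many maps given by rules that refer to each other or to definable maps are definable, provided that no cycle of references has only $\tau$ as output.

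*Proof.* For a constant, contract its $\tau$-cycles, which preserves $\leftrightarrow_b$, and use the result as a transducer with idle edges. For the identity, use one node with a loop $a/a$ for each visible action of the LTS.

For maps $f_i$ given by rules, take a node $T_i$ per map and an edge per rule. The pairs $(T_i\otimes x,f_i(x))$, their converses and $\leftrightarrow_b$ form a branching bisimulation. ∎

All lists of rules below satisfy the proviso.

**Lemma 2.5.** Let $\approx$ be an admissible equivalence.

1. If $p\approx q$, then $\beta.p+R\approx\beta.q+R$ for every action $\beta$ and sum $R$.
2. If $\approx$ relates two processes with different traces, it is universal.

*Proof.* For 1, apply $[a/\beta\to\mathrm{id},\ R]$ to $a.p\approx a.q$.

For 2, let $p\approx q$, where $a_1\cdots a_r$ is a trace of $p$ but not of $q$. Take any transition $X\xrightarrow{\tau}Y$. Let $f_r$ be the constant $X$, and let $f_{i-1}=[a_i/\tau\to f_i,\ \tau\to Y]$. By collapse, $f_i(x)\leftrightarrow_b X$ if $a_{i+1}\cdots a_r$ is a trace of $x$, and $f_i(x)\leftrightarrow_b Y$ otherwise. Applying $f_0$ gives $X\approx Y$. Taking $X=\tau.u+\tau.v$, we obtain $u\approx X\approx v$ for all $u,v$. ∎

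## 3 The trichotomy

### 3.1 The essential notions

An instance of *pair reachability* consists of a directed acyclic graph and vertex pairs $(s_1,t_1),\dots,(s_n,t_n)$. It is *positive* if $s_i$ reaches $t_i$ for some $i$. Its size $m$ counts vertices, edges and pairs.

**Definition 3.1 (Hard relation).** A relation on processes is *hard* if pair reachability or its complement has an $O(m\log m)$-time many-one reduction to it that uses a fixed finite set of actions.

**Theorem 3.2.** Every admissible preorder is equal to $\leftrightarrow_b$, universal, or hard.

The proof uses five fixed processes. Let $d_1,d_2,d_3$ be distinct visible actions, and put

$$
\begin{aligned}
N_0&=0,\\
N_1&=d_1.0+\tau.N_0,\\
N_2&=d_1.0+d_2.0+\tau.N_0+\tau.N_1,\\
N_3&=d_1.0+d_3.0+\tau.N_0+\tau.N_2,\\
N_4&=d_1.0+\tau.N_0+\tau.N_1+\tau.N_2+\tau.N_3.
\end{aligned}
$$

The transition $N_4\xrightarrow{\tau}N_1$ is a *shortcut* for the path $N_3\xrightarrow{\tau}N_2\xrightarrow{\tau}N_1$. Without it, absorption would identify $N_4$ with $N_3$. With it, they are weakly bisimilar but not branching bisimilar.

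**Definition 3.3 (Derived equivalence).** A *frame* $F$ consists of a finite set $\Sigma$ of visible actions and a visible action $\ell\notin\Sigma$. Let $z$ be the state whose transitions are given by

$$M=\sum_{b\in\Sigma}b.z+\sum_{i\le3}\ell.N_i .$$

For each state $x$ of an LTS with visible actions in $\Sigma$, put

$$E(x)=\sum_{x\xrightarrow{\beta}x'}\beta.E(x')\;+\;\ell.N_4+\tau.z+M .$$

The *derived equivalence* of an admissible equivalence $\approx$ is given by $p\approx' q$ iff $E(p)\approx E(q)$.

The encoding $E$ keeps the structure of a process but disguises it. Every encoded state can imitate any action by moving to $z$. Only the shortcut in $N_4$ reveals whether a step was genuine.

### 3.2 Overview of the proof

There are two direct sources of hardness, both established in Section 5.

**Lemma 3.4.** An admissible preorder that is not symmetric is hard.

**Lemma 3.5.** A non-universal admissible equivalence with $N_4\approx N_3$ is hard.

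An arbitrary congruence might distinguish $N_4$ from $N_3$ and overlook only deeply nested differences. Derivation lets us reach those differences one step at a time. The next two lemmas are proved in Section 4.

**Lemma 3.6.** Let $\approx$ be an admissible equivalence.

1. The relation $\approx'$ does not depend on the frame, and is an admissible equivalence.
2. If $\approx'$ is universal, then $N_4\approx N_3$.

Fix an LTS with state set $S$. Call $U\subseteq S$ *closed* if $x\xrightarrow{\tau}x'$ and $x'\in U$ imply $x\in U$. Given a family $\mathcal U$ of closed sets, we *label* the LTS as follows. Add a state $0$, take a fresh visible action $\lambda_U$ for each $U\in\mathcal U$, and add $x\xrightarrow{\lambda_U}0$ for all $x\in U$. We write $x_{\mathcal U}$ for the state $x$ in the labelled LTS.

**Definition 3.7 (Splitter).** Let $A,B\in\mathcal U$, and let $C$ be a possibly empty union of members of $\mathcal U$. The *splitters* of $\mathcal U$ are the sets $A\cap B$ and

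$$\mathrm{pre}_\beta(A,B,C)=\{x\in S\mid x\Rightarrow x_1\xrightarrow{\beta}x_2\text{ for some }x_1\in A,\ x_2\in B\setminus C\}.$$

Here $\beta$ is $\tau$ or an action of the unlabelled LTS, and for $\beta=\tau$ we require $A\subseteq C$.

Splitters are closed. One derivation suffices to turn a splitter into a label.

**Lemma 3.8.** Let $\approx$ be an admissible equivalence, and let $U\notin\mathcal U$ be a splitter of $\mathcal U$. If $x_{\mathcal U}\approx y_{\mathcal U}$, then $x_{\mathcal U\cup\{U\}}\approx' y_{\mathcal U\cup\{U\}}$.

We now run partition refinement on two related but non-bisimilar processes, deriving the equivalence at each split. The processes remain related, yet eventually they carry different labels.

### 3.3 Correctness

*Proof of Theorem 3.2.* Consider an admissible preorder that is neither $\leftrightarrow_b$ nor universal. By Lemma 3.4 we may assume that it is an equivalence $\approx$. Choose $P\approx Q$ that are not branching bisimilar, in an LTS with state set $S$.

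Start with $\mathcal U_0=\{S\}$ and ${\approx_0}={\approx}$. As long as $\mathcal U_j$ has a splitter that is not a member, add one to obtain $\mathcal U_{j+1}$, and let $\approx_{j+1}$ be the derived equivalence of $\approx_j$.

**Invariant 3.9.** The relation $\approx_j$ is an admissible equivalence, and $P_{\mathcal U_j}\approx_j Q_{\mathcal U_j}$.

For $j=0$, apply the map $f$ with the rule $\lambda_S\to0$ and the rules $b/b\to f$ for all visible actions $b$ of the LTS. Lemmas 3.6 and 3.8 show that each round preserves the invariant.

As $S$ is finite, the procedure ends with a family $\mathcal U_r$ that contains all its splitters. Write $x\equiv y$ if $x$ and $y$ lie in the same members of $\mathcal U_r$. We show that $\equiv$ is a branching bisimulation.

Let $x\equiv y$ and $x\xrightarrow{\beta}x'$. If $\beta=\tau$ and $x'\equiv x$, there is nothing to prove. Otherwise, let $A$ and $B$ be the least members containing $x$ and $x'$ respectively. They exist because $\mathcal U_r$ contains $S$ and is closed under intersection. Let $C$ be the union of the members that do not contain $x'$. Then $B\setminus C$ is the $\equiv$-class of $x'$.

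If $\beta=\tau$, every member containing $x'$ contains $x$. Since $x\not\equiv x'$, some member contains $x$ but not $x'$, and so $A\subseteq C$. In all cases, therefore, $\mathrm{pre}_\beta(A,B,C)$ is a member. It contains $x$, and hence $y$. Thus $y\Rightarrow y_1\xrightarrow{\beta}y_2$ with $y_1\in A$ and $y_2\equiv x'$.

Every member containing $x$ contains $y_1$, as $y_1\in A$. Every member containing $y_1$ contains $y$, by closedness, and hence $x$. So $y_1\equiv x$, as required.

It follows that some $U\in\mathcal U_r$ contains exactly one of $P$ and $Q$. As $U$ is closed, $\lambda_U$ is a trace of exactly one of $P_{\mathcal U_r}$ and $Q_{\mathcal U_r}$. By the invariant and Lemma 2.5, $\approx_r$ is universal.

Since $\approx_0$ is not universal, there is a $j$ such that $\approx_{j+1}$ is universal and $\approx_j$ is not. Lemma 3.6 gives $N_4\approx_j N_3$, so $\approx_j$ is hard by Lemma 3.5. Applying $E$ a total of $j$ times reduces $\approx_j$ to $\approx$. On a fixed alphabet, each application takes linear time and adds at most four actions. The number $j$ does not depend on the instance. Hence $\approx$ is hard. ∎

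### 3.4 Complexity

The *$k$-Cycle Hypothesis* states that for every $\varepsilon>0$ there is a $k$ such that no word-RAM algorithm detects a $k$-cycle in a directed graph with $m$ edges in time $O(m^{2-\varepsilon})$ [3, Hypothesis 6].

Call a relation *subquadratic* if, for every fixed finite alphabet, there is an $\varepsilon>0$ such that the relation can be decided in time $O(m^{2-\varepsilon})$ on LTSs of size $m$.

**Corollary 3.10.** Under the $k$-Cycle Hypothesis, no hard relation is subquadratic. Consequently, the only subquadratic admissible preorders are $\leftrightarrow_b$ and the universal relation.

*Proof.* We recall the standard reduction to pair reachability; compare [3]. Colour the vertices at random with $0,\dots,k-1$, and keep the edges from colour $i$ to colour $i+1\bmod k$. Split each vertex of colour $0$ into a source with its outgoing edges and a sink with its incoming edges, and list these pairs.

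The resulting graph is acyclic, and a connected pair yields a $k$-cycle. A given $k$-cycle yields a connected pair with probability at least $k^{-k}$. For fixed $k$, the random choice can be replaced by $O(\log m)$ colourings [2].

A subquadratic hard relation would thus detect $k$-cycles in time $O(m^{2-\varepsilon/2})$, with $\varepsilon$ independent of $k$. The second claim follows from Theorem 3.2 and [13]. ∎

The exponent cannot be raised. On a fixed alphabet, weak bisimilarity can be decided in time $O(m^2\log m)$ by saturating the transitions and computing strong bisimilarity. A weaker assumption already excludes near-linear time: by the case $k=3$, an $m^{1+o(1)}$ algorithm for a hard relation would detect triangles in time $m^{1+o(1)}$.

Many weak semantics do not contain $\leftrightarrow_b$, because they observe divergence or initial $\tau$-steps. Call a preorder a *weak precongruence* if it is preserved by our four operators and contains rooted divergence-preserving branching bisimilarity [7]. Call a process *divergence-free* if it cannot reach a $\tau$-cycle.

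**Corollary 3.11.** Let $\sqsubseteq$ be a weak precongruence that is not hard. Under the $k$-Cycle Hypothesis, this covers every subquadratic one.

1. If $\sqsubseteq$ implies trace inclusion, then it is contained in $\leftrightarrow_b$.
2. If $\sqsubseteq$ implies trace inclusion on divergence-free processes, then on those processes it is contained in $\leftrightarrow_b$.

*Proof.* In case 1, let $\mathcal C$ be the class of processes with a $\tau$-loop at every state, and obtain $p^*$ by adding these loops. In case 2, let $\mathcal C$ be the class of divergence-free processes, and obtain $p^*$ by contracting $\tau$-cycles and deleting $\tau$-loops. In both cases $p^*\in\mathcal C$ is computable in linear time, and $p^*\leftrightarrow_b p$.

Fix a visible action $e$, and define $p\sqsubseteq^*q$ iff $e.p^*\sqsubseteq e.q^*$. On $\mathcal C$, branching bisimilarity coincides with its divergence-preserving version, and the prefix $e$ establishes the root condition. So $p^*$ and $q^*$ may be replaced by any branching bisimilar members of $\mathcal C$. In particular, $\sqsubseteq^*$ contains $\leftrightarrow_b$.

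Transducers preserve $\mathcal C$. Moreover, $e.(T\otimes p^*)$ is obtained from $e.p^*$ by a transducer with an initial edge $e/e$ to $T$. Thus transducers preserve $\sqsubseteq^*$.

For prefixing, a transducer turns $e.p^*\sqsubseteq e.q^*$ into $a.p^*\sqsubseteq a.q^*$. In case 1 we then interleave both sides with a $\tau$-loop. In both cases, prefixing $e$ gives $a.p\sqsubseteq^*a.q$.

So $\sqsubseteq^*$ is admissible. It is not hard, as it reduces to $\sqsubseteq$ in linear time. It is not universal, as $a.0\not\sqsubseteq^*0$. By Theorem 3.2 it equals $\leftrightarrow_b$.

Finally, $p\sqsubseteq q$ implies $p\sqsubseteq^*q$. In case 1, interleave with a $\tau$-loop and prefix $e$. In case 2, where $p$ and $q$ are divergence-free, prefix $e$. ∎

The second part accommodates semantics such as failures-divergences, which ignore behaviour after a divergence. The first shows that, under the hypothesis, no subquadratic trace-respecting weak congruence can represent any process with fewer states than its branching bisimulation quotient.

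## 4 Splitting with the derived equivalence

### 4.1 Admissibility

*Proof of Lemma 3.6.* For part 1, let $F$ and $G$ be frames, indicated by subscripts. Let $T$ be a transducer with visible outputs in $\Sigma_G$. We claim that some definable map sends each $E_F(x)$ to $E_G(T\otimes x)$, up to $\leftrightarrow_b$.

Delete the edges that read an action outside $\Sigma_F$; this does not change $T\otimes x$. For each node $T$, let $f_T$ have one rule for each edge leaving $T$, referring to the map of the target node, and the further rules

$$\ell_F/\ell_G\to\mathrm{id},\qquad \tau\to z_G,\qquad M_G .$$

The states $f_T(z_F)$ collapse to $z_G$. Indeed, each has a $\tau$-transition to $z_G$, the transitions among them have labels in $\Sigma_G\cup\{\tau\}$, and their other transitions are summands of $M_G$.

Now consider the transitions of $f_T(E_F(x))$. There is a $\beta$-transition to $f_{T'}(E_F(x'))$ exactly when $T\otimes x\xrightarrow{\beta}T'\otimes x'$. There are the summands $\ell_G.N_4+\tau.z_G+M_G$. Each remaining transition leads to some $f_{T'}(z_F)$, so up to $\leftrightarrow_b$ it duplicates one of these summands. This matches the definition of $E_G(T\otimes x)$ and proves the claim.

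Taking for $T$ the identity on the actions of $p$ and $q$ shows that $p\approx'q$ does not depend on the frame. Hence $\approx'$ is an equivalence. The claim for general $T$ shows that transducers preserve it.

Prefixing preserves $\approx'$ by Lemma 2.5(1), because $E(a.p)=a.E(p)+\ell.N_4+\tau.z+M$. Finally, $E$ adds the same summands to every state, so it preserves $\leftrightarrow_b$. Thus $\approx'$ contains $\leftrightarrow_b$.

For part 2, take $\Sigma=\{a\}$, so that $E(a.0)\approx E(0)$. Define

$$g=[\tau\to\mathrm{id},\ \tau\to N_2],\qquad f_1=[\ell/\tau\to g],\qquad f_0=[a/\tau\to f_1].$$

Replacement and absorption give, in order:

- $g(N_i)\leftrightarrow_b N_{\max(i,2)}$ for $i=0,\dots,4$;
- $f_1(z)\leftrightarrow_b\tau.N_2+\tau.N_3\leftrightarrow_b N_3$;
- $f_1(E(0))\leftrightarrow_b\tau.N_2+\tau.N_3+\tau.N_4\leftrightarrow_b N_4$;
- $f_0(z)\leftrightarrow_b N_3$ and $f_0(E(0))\leftrightarrow_b N_3$;
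- $f_0(E(a.0))\leftrightarrow_b\tau.N_3+\tau.N_4\leftrightarrow_b N_4$.

Hence $N_4\approx N_3$. ∎

### 4.2 Adding a label

A context cannot block $\tau$-steps, so it cannot hold a process still to inspect it. Instead, we add enough transitions to mask everything except the step we are looking for. Define nested sums

$$K_0=\tau.N_0,\qquad K_1=K_0+d_1.0,\qquad K_2=K_1+\tau.N_2,\qquad K_3=K_2+\tau.N_3 .$$

Then $N_1=K_1$, $N_2=K_1+d_2.0+\tau.N_1$, $N_3=K_2+d_3.0$ and $N_4=K_3+\tau.N_1$.

**Lemma 4.1.** Let $H$ be a set of states, each with a level in $\{0,1,2,3\}$. Suppose that a state of level $i$ has the summands of $K_i$, and otherwise only $\tau$-transitions to states of $H$ of level at most $i$. Call a transition within $H$ from level 3 to level 1 a *jump*. A state of level $i$ is branching bisimilar to $N_4$ if it can reach a jump, and to $N_i$ otherwise.

*Proof.* We check the conditions for collapse under the stated assignment. First, every transition has an image or stays within its class.

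- At level 0, all transitions stay in the class of $N_0$.
- At levels $i=1,2$, the process $N_i$ has the summands of $K_1$ and a $\tau$-transition to every $N_j$ with $j<i$.
- A state of level 3 that reaches no jump has no successor in $H$ that has level 1 or reaches a jump. The process $N_3$ has the summands of $K_2$, which include $\tau.N_0$ and $\tau.N_2$.
- The process $N_4$ has the summands of $K_3$ and a $\tau$-transition to every $N_j$ with $j<4$.

Conversely, a state assigned to $N_0$, $N_2$ or $N_3$ has a $\tau$-transition to that process. A state assigned to $N_1$ has all transitions of $N_1$. A state assigned to $N_4$ has the summands of $K_3$. It matches the remaining summand $\tau.N_1$ by moving to the source of a jump, which is also assigned to $N_4$, and taking the jump. ∎

*Proof of Lemma 3.8.* We first construct a definable map $h$ on the $\mathcal U$-labelled LTS such that, up to $\leftrightarrow_b$,

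$$h(x)=N_4\ \text{ for }x\in U,\qquad h(x)\in\{N_0,\dots,N_3\}\ \text{ for all other states, including }0. \tag{1}$$

Write $\lambda_C/K_2$ for the rules $\lambda_D/K_2$, where $D$ ranges over the members of $\mathcal U$ that make up $C$. There are three cases.

- If $U=\mathrm{pre}_\tau(A,B,C)$, let $h=[K_0,\ \lambda_B/K_1,\ \lambda_C/K_2,\ \lambda_A/K_3]$.
- If $U=\mathrm{pre}_a(A,B,C)$, let $h=[K_2,\ \lambda_A/K_3,\ a/\tau\to h']$ with $h'=[K_0,\ \lambda_B/K_1,\ \lambda_C/K_2]$.
- If $U=A\cap B$, let $h=[K_2,\ \lambda_A/K_3,\ \tau\to h']$ with $h'=[K_0,\ \lambda_B/K_1]$.

Let the level of $h(x)$ or $h'(x)$ be the largest $i$ for which it receives $K_i$. Since $A$, $B$ and $C$ are closed, levels do not increase along transitions. So Lemma 4.1 applies. In the three cases the jumps are, respectively,

- $h(x_1)\xrightarrow{\tau}h(x_2)$ with $x_1\xrightarrow{\tau}x_2$, $x_1\in A$ and $x_2\in B\setminus C$, where we use $A\subseteq C$;
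- $h(x_1)\xrightarrow{\tau}h'(x_2)$ with $x_1\xrightarrow{a}x_2$, $x_1\in A$ and $x_2\in B\setminus C$;
- $h(x_1)\xrightarrow{\tau}h'(x_1)$ with $x_1\in A\cap B$.

Thus $h(x)$ reaches a jump exactly when $x\in U$, which proves (1).

Choose a frame whose alphabet $\Sigma$ contains $\lambda_U$ and all visible actions of the labelled LTS. Let

$$g=[\ell\to h,\ \tau\to z,\ M].$$

Recall that $E(0)=\ell.N_4+\tau.z+M$, and that $M$ contains $\ell.N_i$ for $i\le3$. By (1) and the closedness of $U$, collapse gives $g(x)\leftrightarrow_b E(0)$ for $x\in U$, and $g(x)\leftrightarrow_b z$ otherwise. Finally, let

$$f=[\,b/b\to f\ \ (b\in\Sigma\setminus\{\lambda_U\}),\quad \lambda_U\to g,\quad \ell\to N_4,\quad \tau\to z,\quad M\,].$$

Without the rule $\lambda_U\to g$, this is the encoding $E$ of the $\mathcal U$-labelled LTS. For $x\in U$, that rule adds $\lambda_U.E(0)$ up to $\leftrightarrow_b$, which encodes the new label. For other states it adds $\lambda_U.z$, which is already in $M$.

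Therefore $f(x_{\mathcal U})\leftrightarrow_b E(x_{\mathcal U\cup\{U\}})$ for all $x$. Applying $f$ to $x_{\mathcal U}\approx y_{\mathcal U}$ proves the lemma. ∎

## 5 Details of the reductions

Consider an instance of pair reachability of size $m$. By attaching a new sink to each target, we may assume that the $t_i$ are distinct sinks. By inserting binary trees, we may assume that all out-degrees are at most two. Both steps take linear time. Choose distinct *addresses* $c_1,\dots,c_n\in\{a_0,a_1\}^*$ of the same positive length $O(\log m)$.

### 5.1 Preorders

Label the edges leaving each vertex with distinct letters from $\{b_0,b_1\}$. We construct two complete deterministic automata over $\{a_0,a_1,b_0,b_1\}$.

- $D_1$ accepts the words $c_iwc_j$ such that $w$ labels a path from $s_i$ to $t_j$.
- $D_2$ accepts the words $c_iwc_i$ with $w\in\{b_0,b_1\}^*$.

Each reads the first address in a trie and the second along a path. In between, $D_1$ walks through the graph and $D_2$ waits in a state for $i$. Both can be built in time $O(m\log m)$. Their languages intersect exactly when the instance is positive.

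For an automaton $D$, let $D(X,Y)$ be its initial state after adding a $d$-transition from each rejecting state to $X$ and from each accepting state to $Y$.

*Proof of Lemma 3.4.* Fix $X\sqsubseteq Y$ with $Y\not\sqsubseteq X$. Put $p=D_1(X,Y)$ and $q=D_2(Y,X)$. We show that $p\sqsubseteq q$ exactly when the instance is negative.

Suppose it is negative. For each reachable state $(u,v)$ of the product automaton, define a map $f_{uv}$. It has a rule $c\to f_{u'v'}$ for each transition $(u,v)\xrightarrow{c}(u',v')$, and one further rule:

$$
\begin{cases}
d\to Y&\text{if $u$ is accepting,}\\
d\to X&\text{if $v$ is accepting,}\\
d/d\to\mathrm{id}&\text{otherwise.}
\end{cases}\tag{2}
$$

The first two cases exclude each other. The map of the initial state sends $d.X$ to $p$ and $d.Y$ to $q$, up to $\leftrightarrow_b$. So $p\sqsubseteq q$.

Suppose instead that both automata accept a word $w$. Consider the transducer that reads $wd$ with outputs $\tau$ and then acts as the identity. It sends $p$ to $Y$ and $q$ to $X$, up to $\leftrightarrow_b$. Since $Y\not\sqsubseteq X$, we have $p\not\sqsubseteq q$. ∎

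### 5.2 Shortcuts

Call a process *grounded* if it has the summand $\tau.0$. The single identity $N_4\approx N_3$ makes shortcuts of every length invisible.

**Lemma 5.1.** Let $\approx$ be an admissible equivalence with $N_4\approx N_3$. If $Z\xrightarrow{\tau}v_0\xrightarrow{\tau}\cdots\xrightarrow{\tau}v_r$ is a path of grounded processes, then $\tau.Z+\tau.v_r+\tau.0\approx Z$.

*Proof.* First consider a path $Z\xrightarrow{\tau}X\xrightarrow{\tau}Y$. Define

$$g=[d_1/\tau\to Y,\ d_2/\tau\to X],\qquad f=[\tau\to g,\ d_3/\tau\to Z],$$

and put $W=\tau.Z+\tau.X+\tau.Y+\tau.0$. Working from left to right, replacement and absorption give the following values up to $\leftrightarrow_b$.

| | $N_0$ | $N_1$ | $N_2$ | $N_3$ | $N_4$ |
|---|---|---|---|---|---|
| $g$ | $0$ | $Y$ | $X$ | $X$ | $X$ |
| $f$ | $0$ | $Y$ | $X$ | $Z$ | $W$ |

For instance, $f(N_3)=\tau.g(N_3)+\tau.Z+\tau.f(N_0)+\tau.f(N_2)$, which is branching bisimilar to $\tau.Z+\tau.X+\tau.0$ and hence to $Z$.

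It follows that $W\approx Z$. By Lemma 2.5(1) and absorption,

$$\tau.Z+\tau.Y+\tau.0\;\approx\;\tau.W+\tau.Y+\tau.0\;\leftrightarrow_b\;W\;\approx\;Z .$$

For a general path, put $Z_j=\tau.Z+\tau.v_j+\tau.0$. Then $Z_0\leftrightarrow_b Z$. Suppose $Z_j\approx Z$. Lemma 2.5(1) and the case just proved, applied to $Z_j\xrightarrow{\tau}v_j\xrightarrow{\tau}v_{j+1}$, give

$$Z_{j+1}\approx\tau.Z_j+\tau.v_{j+1}+\tau.0\approx Z_j\approx Z .$$

The lemma follows by induction. ∎

*Proof of Lemma 3.5.* Turn the graph into an LTS by labelling its edges $\tau$, and give every vertex the summand $\tau.0$. Put $u_{n+1}=d.0$ and $u'_{n+1}=0$. For $1\le i\le n$, extend the sink $t_i$ and add three states as follows:

$$
\begin{aligned}
t_i&=c_i.u_{i+1}+\tau.0, & u_i&=\tau.u'_i+\tau.t_i+\tau.0,\\
t'_i&=c_i.u'_{i+1}+\tau.0, & u'_i&=\tau.s_i+\tau.t'_i+\tau.0 .
\end{aligned}
$$

Here the prefix $c_i$ stands for a path spelling that address. The LTS has three visible actions and can be built in time $O(m\log m)$. We show that $u_1\approx u'_1$ exactly when the instance is positive.

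Suppose that $s_i$ reaches $t_i$. Lemma 5.1, with $Z=u'_i$, gives $u_i\approx u'_i$. This propagates to smaller indices. If $u_{j+1}\approx u'_{j+1}$, then Lemma 2.5(1) gives $t_j\approx t'_j$, and therefore

$$u_j\approx\tau.u'_j+\tau.t'_j+\tau.0\leftrightarrow_b u'_j .$$

Hence $u_1\approx u'_1$.

Suppose that no $s_i$ reaches $t_i$. The word $c_1\cdots c_nd$ is a trace of $u_1$. From $u'_i$, the $\tau$-steps lead only to $t'_i$, to $0$ and to vertices other than $t_i$. The addresses are distinct and of equal length, so a path from $u'_i$ that spells $c_i$ passes through $t'_i$ and arrives at $u'_{i+1}$. Thus $c_1\cdots c_n$ leads from $u'_1$ only to $0$, and $c_1\cdots c_nd$ is not a trace of $u'_1$. As $\approx$ is not universal, Lemma 2.5(2) gives $u_1\not\approx u'_1$. ∎

## A Without internal actions, only strong bisimilarity avoids hardness

In this appendix, neither processes nor transducers use $\tau$. The relation $\leftrightarrow_b$ is then strong bisimilarity.

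**Theorem A.1.** Let $\sqsubseteq$ be a preorder that strictly contains strong bisimilarity, implies trace inclusion and is preserved by transducers. Then $\sqsubseteq$ is hard.

*Proof.* We use processes familiar from the nested simulation hierarchy [11]:

$$\top_0=e.0,\qquad\bot_0=0,\qquad\top_{j+1}=e.\top_j+e.\bot_j,\qquad\bot_{j+1}=e.\top_j .$$

Fix an LTS containing non-bisimilar states $P\sqsubseteq Q$. A definable map *tests* a set $U$ of states at level $j$ if its value is $\top_j$ on $U$ and $\bot_j$ elsewhere, up to bisimilarity. Call $U$ *testable* if it can be tested at all sufficiently high levels.

The empty set is testable. Testable sets are closed under union: take a node with the edges of both transducers, and note that every summand of $\bot_j$ is a summand of $\top_j$. If $f$ tests $U$ at level $j$, then at level $j+1$

- $[e\to f,\ e\to\top_j]$ tests the complement of $U$;
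- $[a/e\to f,\ e\to\top_j]$ tests the set of states with an $a$-successor outside $U$.

So every set defined by a Hennessy–Milner formula is testable. Non-bisimilar states of a finite LTS are separated by such a formula [12]. Hence some testable set contains $P$ but not $Q$, and $\top_j\sqsubseteq\bot_j$ for some fixed $j$.

Given an instance of pair reachability, take $D_1$ and $D_2$ from Section 5.1. Put $X_0=\top_0$ and $Y_0=\bot_0$, and for $i<j$ define

$$p_i=D_1(X_i,Y_i),\quad q_i=D_2(Y_i,X_i),\quad X_{i+1}=e.p_i+e.q_i,\quad Y_{i+1}=e.p_i .$$

With shared subprocesses, the construction takes time $O(m\log m)$.

Suppose that the instance is positive, so both automata accept some word $w$. If $\sigma$ is a trace of $X_i$ but not of $Y_i$, then $ewd\sigma$ is a trace of $X_{i+1}$ but not of $Y_{i+1}$. By induction, $X_j\not\sqsubseteq Y_j$.

Suppose that the instance is negative. We construct definable maps $f_i$ that send $\top_i$ to $X_i$ and $\bot_i$ to $Y_i$, starting with $f_0=\mathrm{id}$. Take the maps $f_{uv}$ of Section 5.1, with the last rule of (2) replaced by $d\to f_i$. The map $g$ of the initial state sends $\top_i$ to $p_i$ and $\bot_i$ to $q_i$. So we can take $f_{i+1}=[e/e\to g]$. Applying $f_j$ to $\top_j\sqsubseteq\bot_j$ gives $X_j\sqsubseteq Y_j$. ∎
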